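\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vb}{\mathsf{b}}
\newcommand{\vc}{\mathsf{c}}
\begin{document}

\title{Contraction Rates for the Teichm\"uller Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the rate at which strongly stable leaves contract along a Teichm\"uller geodesic whose flat systole is at least $\epsilon$ for a fraction $\theta$ of the time. The rate lies between two powers of $\epsilon$, and in genus $g\ge2$ with $n$ marked points both exponents are $2-\Theta(\theta2^{-g-n/2})$. We find the exact exponent in the simplest cases. As an application we answer a question of Chaika and Trevi\~no on unique ergodicity.
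\end{abstract}

\tableofcontents

\section{Introduction and Statement of Main Results}

A \emph{half-translation surface} of type $g,n$ is a closed oriented surface of genus $g$ with $n$ marked points, glued from Euclidean polygons by maps $z\mapsto\pm z+C$, on which cone angle $\pi$ occurs only at marked points. Its \emph{singularities} are the cone points and the marked points. Its \emph{systole} $\sys(X)$ is the infimum of the flat lengths of essential simple closed curves. The unit area surfaces form a moduli space $QD^1(\mathcal M_{g,n})$, which is exhausted by the compact sets $K_\epsilon=\{\sys\ge\epsilon\}$.

The \emph{Teichm\"uller flow} $g_t$ multiplies widths by $e^t$ and heights by $e^{-t}$. One moves along a \emph{strongly stable leaf} by changing heights while keeping the widths and the area fixed. As in \cite{Fr1,Fr2}, a locally finite cover by compact convex period coordinate patches defines the \emph{Euclidean metric} $d_E$. We write $d^{ss}$ for the induced path metric on a strongly stable leaf.

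Frankel \cite[Theorem 1.1]{Fr2} proved that if an orbit segment of length $T$ begins and ends in a compact set $K$, and spends more than $\theta T$ of its time there, then $g_T$ contracts $d^{ss}$ near its starting point by a factor $C(K)e^{-\alpha(K,\theta)T}$. He singled out the dependence of $\alpha$ on $K$ and $\theta$ as a question of interest. That dependence is our subject.

Assume $3g-3+n\ge2$, and put
$$m=\min(3g-3+n,\ 2g-1+n),\qquad j=\lfloor m/2\rfloor,\qquad B=2^j+2^{m-j}-3 .$$
For $\theta\in(0,1]$ define
$$\kappa^+=\frac B\theta+1,\qquad \kappa^-=\frac{2^{j+1}-3}{\theta}-2^j+2,\qquad p^\pm=\frac{2\kappa^\pm}{\kappa^\pm+1}<2,$$
with two exceptions. If $m=2$ we take $\kappa^+=\kappa^-=1/\theta$. If $(g,n)$ is $(2,0)$ or $(0,6)$ and $\theta=1$, we take $\kappa^+=\kappa^-=2$.

Here is our main theorem. We write $|\cdot|$ for Lebesgue measure on $\rr$.

\begin{theorem}\label{main}
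Let $K\subset QD^1(\mathcal M_{g,n})$ be compact and let $\theta\in(0,1]$. There are positive constants $C(K)$, $r_0(K)$ and $c=c(g,n,\theta)$ with the following property. Suppose $0<\epsilon<1/2$, $T>0$, both $X$ and $g_TX$ lie in $K$, and
$$|\{t\in[0,T]:\sys(g_tX)\ge\epsilon\}|\ge\theta T .$$
Then all $X_1,X_2$ with $d^{ss}(X_i,X)<r_0(K)$ satisfy
$$d^{ss}(g_TX_1,g_TX_2)\le C(K)\exp\left(-\frac{c\,\epsilon^{p^+}}{|\log\epsilon|^{8}}\,T\right)d^{ss}(X_1,X_2).$$
\end{theorem}

Choosing $\epsilon$ with $K\subset K_\epsilon$ recovers the theorem of \cite{Fr2}. To discuss sharpness, let $\alpha(\epsilon,\theta)$ be the supremum of the numbers $\alpha$ for which the conclusion holds with $K=K_\epsilon$ and the factor $Ce^{-\alpha T}$, for some $C$ and $r_0$.

\begin{theorem}\label{sharp}
For every $g,n,\theta$ we have $\alpha(\epsilon,\theta)\le\epsilon^{p^--o(1)}$ as $\epsilon\to0$. This bound is witnessed by closed geodesics.
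\end{theorem}

\begin{corollary}
For $(g,n)=(0,5)$ or $(1,2)$ and every $\theta$, we have $\alpha(\epsilon,\theta)=\epsilon^{2/(1+\theta)+o(1)}$. For $(g,n)=(2,0)$ or $(0,6)$, we have $\alpha(\epsilon,1)=\epsilon^{4/3+o(1)}$.
\end{corollary}

In all cases $\kappa^-\le\kappa^+\le4\kappa^-$. The best exponent therefore falls short of $2$ by an amount comparable to $\theta2^{-m/2}$, with absolute constants. When $m$ is even, $\kappa^+/\kappa^-\to1$ as $\theta\to0$, so the integer $B$ cannot be lowered. We do not determine the exact exponent outside the cases of the corollary.

Contraction over compact subsets of the principal stratum goes back to Forni \cite{Fo} and to Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM}. Eskin and Rafi \cite[Section 8]{ER} have recently used it to prove convergence of rays that start a bounded distance apart. The best earlier rate known to us comes from Frankel's later paper \cite{Fr3}. It bounds the infinitesimal spectral gap of the Hodge norm from below by a quantity that is, in the worst case, a multiple of $\sys^2$. Under our hypothesis this gives the rate $c\theta\epsilon^2$ for the Hodge norm. Theorem \ref{main} improves the power of $\epsilon$ for every $g$, $n$ and $\theta$.

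Our application concerns unique ergodicity. Trevi\~no \cite{Tr} and Smith \cite{Sm} showed that divergence of $\int\sys(g_tX)^2dt$ forces the vertical foliation to be uniquely ergodic. In particular $\sys(g_tX)\ge t^{-1/2}$ suffices. Chaika and Trevi\~no \cite{CT} proved that on translation surfaces $t^{-1/2-o(1)}$ suffices. They gave a non-uniquely ergodic example with exponent $1$, and asked whether there is one with exponent less than $1$.

\begin{theorem}\label{ue}
Take $\theta=1$ in the definition of $p^\pm$.
\begin{enumerate}
\item If $\beta<1/p^+$ and $\sys(g_tX)\ge t^{-\beta}$ for all large $t$, then the vertical foliation of $X$ is uniquely ergodic.
\item If $\beta>1/p^-$, some $X$ of type $g,n$ has $\sys(g_tX)\ge t^{-\beta}$ for all large $t$, and has a vertical foliation that is minimal but not uniquely ergodic. For $(g,n)=(2,0)$ it can be taken to be a translation surface.
\end{enumerate}
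\end{theorem}

So the answer to their question is yes, and the critical exponent in genus two is exactly $3/4$. For closed half-translation surfaces of genus $g$ it is $\frac12+\Theta(2^{-g})$.

\subsection{Sketch of Proof}

A duality argument reduces Theorem \ref{main} to an estimate for the Hodge norm along a nearby geodesic. If a class contracts by only about $1-e^{-L}$ over a block of time, it produces a function on the surface that barely changes during the block. At each time, a level set of this function cuts the surface in two along curves of length about $e^{-L/2}$.

Over a time interval of length $L$, the intersections and unions of these cuts are still essential. A chain of nested cuts has at most $m$ essentially different members. By searching from both ends of the chain, we find $B+1$ curves such that at every time in the interval one of them is short. Each of them has length between $\epsilon$ and $e^{-L/2}$ only for a time about $2|\log\epsilon|-L$. This bounds $L$ in terms of $\epsilon$ and $\theta$.

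For the examples we reverse the search. Two symmetric halves of the surface are twisted according to a dyadic timetable, arranged so that they exchange very little area.

\subsection{Acknowledgments}

Several ideas are borrowed. The meromorphic function attached to a cohomology class is Forni's \cite{Fo}, and its use together with the systole comes from \cite{Tr,Fr3}. The principle that a small systole cannot stay in a narrow range for long is due to Chaika and Trevi\~no \cite{CT}, who proved a non-explicit form of it by another method. Our examples are instances of Penner's construction \cite{Pe}, and their flat description resembles the staircase moves of \cite{DU}. Bell and Schleimer \cite{BS} obtained slow convergence from identical subsurfaces that are weakly coupled, and our examples with $m=2$ are essentially theirs. The passage from ergodicity to unique ergodicity in Section \ref{secue} follows an argument credited to Chaika in \cite{Tr}.

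\section{Comparing the Euclidean Metric and the Hodge Norm}

We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ if also $v\lesssim u$. In this section constants may depend on the compact sets under discussion.

A \emph{curve} is an isotopy class of essential simple closed curves. A marked half-translation surface $q\in QD(\mathcal T_{g,n})$ has a vertical measured foliation $F$ and a horizontal one $G$. By \cite{GM}, the map $q\mapsto(F,G)$ is a homeomorphism onto an open subset of $\MF\times\MF$. In these coordinates the area is $i(F,G)$, the flow is $g_t(F,G)=(e^tF,e^{-t}G)$, and $F$ is constant on strongly stable leaves. The \emph{width} $w(\gamma)=i(F,\gamma)$, the \emph{height} $h(\gamma)=i(G,\gamma)$ and the flat length of a curve satisfy
\begin{equation}\label{wh}
\max(w(\gamma),h(\gamma))\le\ell_q(\gamma)\le w(\gamma)+h(\gamma).
\end{equation}

Fix a finite set $\mathcal C$ of curves whose intersection numbers embed $\MF$ piecewise linearly \cite{FLP}. Put $|F-F'|=\max_{\gamma\in\mathcal C}|i(F,\gamma)-i(F',\gamma)|$. The intersection number is Lipschitz in each variable, with constant proportional to the size of the other variable \cite{LS}. Thus, for $q$ in a compact set and all $F,F',\gamma$,
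\begin{equation}\label{lip}
|i(F,\gamma)-i(F',\gamma)|\lesssim|F-F'|\,\ell_q(\gamma).
\end{equation}

Let $H_q$ be the odd part of the first real cohomology of the orienting double cover of $q$, which is allowed to be disconnected. Let $dx+i\,dy$ be the square root of $q$ on the cover. A closed odd $L^2$ form can be written $v\,dx+u\,dy$, where $u$ and $v$ are functions on the original surface. For $\eta\in H_q$ put
$$E_\eta(t)=\min\left\{\|u\|_2^2+e^{-4t}\|v\|_2^2\ :\ [v\,dx+u\,dy]=\eta\right\}.$$
Up to a fixed constant, $e^tE_\eta(t)^{1/2}$ is the Hodge norm of $\eta$ at $g_tq$, and the minimizer is the harmonic representative there. Let $H_q^0$ be the symplectic complement of $[dx]$. It consists of the classes for which $u$ has mean zero. Define
$$\rho(q,T)=\sup\left\{(E_\eta(T)/E_\eta(0))^{1/2}:0\ne\eta\in H_q^0\right\}.$$

\begin{lemma}\label{PL}
The following hold, the first two uniformly on compact subsets of $QD(\mathcal T_{g,n})$.
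\begin{enumerate}
\item The map $q\mapsto(F,G)$ changes the $d_E$-lengths of paths by a bounded factor.
\item For almost every $q$, give $H_q$ the Euclidean norm of its patch. The symplectic form is bounded and has bounded inverse. So do the derivatives $H_q\to T_F\MF$ and $H_q\to T_G\MF$ of the maps $[dx]\mapsto F$ and $[dy]\mapsto G$.
\item The principal stratum is dense in each slice on which $F$, or $G$, is constant.
\end{enumerate}
\end{lemma}

Proof: A compact set meets finitely many patches. On each of them, $F$ is a piecewise linear function of the real parts of the periods and $G$ is one of the imaginary parts, with finitely many pieces. The linear pieces are invertible because $q\mapsto(F,G)$ is injective. The symplectic form is constant and nondegenerate in the coordinates of a patch. This proves the first two claims.

Cover each non-principal stratum by countably many product charts in which a triangulation persists. In such a chart $F$ determines the real parts of the periods, again by injectivity. The foliations $G$ that occur with a given $F$ therefore form a piecewise linear image of a subset of $\rr^d$, where $d<\dim\MF$ is the complex dimension of the stratum. Such a set has measure zero. The same applies with $F$ and $G$ exchanged. $\Box$

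The Hodge norm and $d_E$ are not comparable near the multiple zero locus. The next proposition avoids that locus by moving the geodesic.

\begin{proposition}\label{transfer}
For compact $K\subset QD^1(\mathcal M_{g,n})$ there are $C(K),r_0(K)>0$ with the following property. If $X,g_TX\in K$, then there is a unit area $q^*$ with $\sys(g_tq^*)\ge\sys(g_tX)/10$ for $0\le t\le T$, such that
$$d^{ss}(g_TX_1,g_TX_2)\le C(K)\,\rho(q^*,T)\,d^{ss}(X_1,X_2)$$
whenever $d^{ss}(X_i,X)<r_0(K)$ for $i=1,2$.
\end{proposition}

Proof: Lift $X$ to a point $q=(F,G)$ of a fixed compact set, and choose a mapping class $\phi$ that returns $g_tq$ to this set at $t=T$. Write $F'_T=e^T\phi F'$ and $G'_T=e^{-T}\phi G'$. The flow for time $t$ changes lengths by a factor at most $e^{|t|}$. So \eqref{lip}, applied at the two ends, gives for $0\le t\le T$
\begin{align*}
e^t|i(F',\gamma)-i(F,\gamma)|&\lesssim|F'_T-F_T|\,\ell_{g_tq}(\gamma),\\
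e^{-t}|i(G',\gamma)-i(G,\gamma)|&\lesssim|G'-G|\,\ell_{g_tq}(\gamma).
\end{align*}
In particular
\begin{equation}\label{nonexp}
|F'-F|\lesssim|F'_T-F_T|,\qquad|G'_T-G_T|\lesssim|G'-G| .
\end{equation}
Let $U=\{F':|F'_T-F_T|<r\}$ and $V=\{G':|G'-G|<r\}$, with $r=r(K)$ small. Every $q'\in U\times V$ is a surface of area between $1/2$ and $2$, and $q'$ and $\phi g_Tq'$ lie in a fixed compact set. By \eqref{wh}, $\sys(g_tq')\ge\sys(g_tq)/4$ on $[0,T]$.

Let $n_1(F')$ be the norm of the derivative of $\phi^{-1}$ on $\PMF$ at $[\phi F']$. Let $n_2(G')$ be the norm of the derivative of $\phi$ at $[G']$. For almost every $q'=(F',G')$, the space $H=H_{q'}$ has Euclidean norms $|\cdot|_0$ and $|\cdot|_T$ coming from the two ends. By Lemma \ref{PL}, $e^Tn_1(F')$ and $e^Tn_2(G')$ are comparable to the norms of the identity maps
$$(H/[dx],|\cdot|_T)\to(H/[dx],|\cdot|_0),\qquad(H/[dy],|\cdot|_0)\to(H/[dy],|\cdot|_T).$$
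The symplectic form identifies the dual of $H/[dy]$ with $[dy]^\perp\cong H/[dx]$, with bounded distortion in both norms. Under this identification the two maps are adjoint. Hence $n_1(F')\asymp n_2(G')$ almost everywhere on $U\times V$. By Fubini's theorem, $n_2$ is almost everywhere on $V$ comparable to a single number.

We evaluate this number at a convenient point. By Lemma \ref{PL}(3) and compactness, we can choose $G^*\in V$ so that $(F,G^*)$ lies in a compact subset of the principal stratum depending only on $K$. In the same way, we can choose $F^*\in U$ so that $(F^*_T,G^*_T)$ lies in such a set, with $|F^*_T-F_T|$ less than any constant prescribed in terms of $K$. By \eqref{nonexp}, if that constant is small then $q^*=(F^*,G^*)$ also lies in such a set. A further tiny perturbation makes $q^*$ generic.

The Hodge and Euclidean norms are now comparable at both ends, and $H^0_{q^*}\cong H_{q^*}/[dy]$ with bounded distortion. Therefore $n_2\lesssim\rho(q^*,T)$ almost everywhere on $V$. Since $\phi$ is piecewise linear, it multiplies the $\PMF$-length of every path in $V$ by at most $C\rho(q^*,T)$.

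The two stable leaves are given by $i(F,\cdot)=1$ and $i(F_T,\cdot)=1$. Near our points they project to $\PMF$ with bounded distortion, because these functions are homogeneous and uniformly Lipschitz. Choose $r_0$ so that the stable ball of radius $4r_0$ about $q$ lies over $V$. Then Lemma \ref{PL}(1) gives the estimate. Finally, rescale $q^*$ to unit area. $\Box$

\section{Almost Invariant Subsurfaces}

In this section and the next, $q$ has unit area and belongs to any stratum, and constants depend only on $g,n$. Fix $\eta\in H^0_q$ with $E_\eta(0)=1$. Write $E=E_\eta$, and let $v_t\,dx+u_t\,dy$ be the minimizer at time $t$. Let $r_t$ be the distance to the singularities on $g_tq$. Gradients of functions with subscript $t$ are taken on $g_tq$.

\begin{lemma}\label{energy}
For $s<t$ we have $\|u_s-u_t\|_2^2\le E(s)-E(t)$. Moreover,
$$\tfrac14\int r_t^2|\nabla u_t|^2\le\|e^{-2t}v_t\|_2^2\le2\big(E(t)-E(t+1)\big).$$
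\end{lemma}

Proof: The minimizer at time $t$ is orthogonal to exact forms in the inner product of time $t$. Hence
$$E(s)-E(t)=\|u_s-u_t\|_2^2+e^{-4t}\|v_s-v_t\|_2^2+(e^{-4s}-e^{-4t})\|v_s\|_2^2 .$$
This gives the first and last inequalities. Away from the singularities of $g_tq$, the functions $u_t$ and $e^{-2t}v_t$ are conjugate harmonic functions, so their gradients have equal length. Apply Caccioppoli's inequality $\int\psi^2|\nabla v|^2\le4\int v^2|\nabla\psi|^2$ to $v=e^{-2t}v_t$ and $\psi=\max(r_t-\varrho,0)$, and let $\varrho\to0$. $\Box$

Let $2\le L\le M\le e^L$ be integers. An interval of integers in $[0,M]$ is \emph{short} if its length is at most $L$.

\begin{proposition}\label{sets}
There is $c_0>0$ with the following property. Suppose that
$$E(M+1)\ge1-\delta,\qquad\text{where }\ \delta=\frac{c_0e^{-L}}{LM^2}.$$
Then there are compact subsurfaces $A_0,\dots,A_M$, a point $p$ in all of them and a point $p'$ in none of them, such that:
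\begin{enumerate}
\item The boundaries are in general position and avoid the singularities, and $\partial A_t$ has length at most $e^{-L/2}$ on $g_tq$.
\item Let $J$ be short. If a boundary component of $\bigcap_{t\in J}A_t$ or of $\bigcup_{t\in J}A_t$ bounds a disk with at most one marked point, then that disk contains neither $p$ nor $p'$.
\end{enumerate}
\end{proposition}

Proof: We proceed in three steps.

STEP 1: Choice of a level. Let $\mu$ be a median of $u_0$, and put $f_t=u_t-\mu$. Since $u_0$ has mean zero, Lemma \ref{energy} gives $\|f_0\|_2^2\ge\|u_0\|_2^2\ge1/2$. After changing the sign of $\eta$, we may assume that the positive part of $f_0$ carries half of this. For $\lambda\in2^{\zz}$ put $V(\lambda)=\area\{f_0>\lambda\}\le1/2$ and
$$\Phi(\lambda)=\sum_{t=0}^M\left(\int_{2\lambda<f_t<3\lambda}r_t^2|\nabla f_t|^2+\lambda^2\area\{|f_t-f_0|\ge\lambda\}\right).$$
The sum $S=\sum\lambda^2V(\lambda)$ satisfies $1\lesssim S<\infty$. By Lemma \ref{energy}, $\sum\Phi(\lambda)\le C\delta M$. Thus
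$$\sum_\lambda\left(\lambda^2V(\lambda)+\frac{S\,\Phi(\lambda)}{C\delta M}\right)\le2S=32\sum_\lambda\lambda^2V(4\lambda).$$
So there is a $\lambda$ for which $V:=V(4\lambda)$ is positive and
$$V(\lambda)\le32V,\qquad\Phi(\lambda)\le\delta'\lambda^2V,\qquad\text{where }\delta'=C'\delta M .$$
The set on which $|f_t-f_0|\ge\lambda$ for some $t$ has area at most $\delta'V$. In particular each strip $S_t=\{2\lambda<f_t<3\lambda\}$ has area at most $33V$.

STEP 2: The subsurfaces. Put $\varrho=(\delta'V)^{1/2}$. The total cone angle is bounded. Hence $\{r_t\le R\}$ has area $\lesssim R^2$ and boundary length $\lesssim R$, for every $R$. Splitting the integral at $r_t=V^{1/2}$ gives
$$\int_{S_t\cap\{r_t>\varrho\}}r_t^{-2}\lesssim\log(1/\delta').$$
By the Cauchy--Schwarz inequality, the integral of $|\nabla f_t|$ over the same set is $\lesssim\lambda(\delta'V\log(1/\delta'))^{1/2}$. By the coarea formula there is a regular value $\lambda_t\in(2\lambda,3\lambda)$ for which
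$$A_t=\{f_t\ge\lambda_t\}\cap\{r_t\ge\varrho\}$$
has boundary length at most $\ell$ on $g_tq$, where
$$\ell^2\lesssim\delta'V\log(1/\delta')\lesssim c_0\log(1/c_0)\,e^{-L}V/M .$$
For small $c_0$, a slight perturbation of these sets satisfies (1).

STEP 3: The points. The sets $\{r_t<\varrho\}$ have total area $\lesssim M\delta'V\lesssim c_0V$. So $\bigcap A_t$ contains most of $\{f_0>4\lambda\}$, and the complement of $\bigcup A_t$ contains most of $\{f_0\le0\}$. Both have area at least $V/2$.

At the midpoint of a short interval $J$, the boundaries $\partial A_t$ with $t\in J$ have total length at most $4\ell e^{|J|/2}$. A disk with at most one marked point has area at most the square of its perimeter. Indeed, it is nonpositively curved after passing, if necessary, to the double cover branched at that point. Summing over all short $J$, the disks in (2) have total area $\lesssim M\ell^2e^L$. This is less than $V/2$ for small $c_0$, so we can choose $p$ and $p'$ outside them. $\Box$

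\section{Counting Short Curves}

We keep the hypothesis and notation of Proposition \ref{sets}.

\begin{definition}
A \emph{cut} is a compact connected subsurface with connected nonempty complement, all of whose boundary components are essential. Its \emph{rank} is minus its Euler characteristic, computed with the marked points removed.
\end{definition}

\begin{lemma}\label{nested}
Let $Z\subset Z'\subset Z''$ be cuts.
\begin{enumerate}
\item Their ranks are nondecreasing and lie in $[0,2g-2+n]$. If $Z$ and $Z'$ have equal rank, they have the same boundary curves.
\item A boundary curve of both $Z$ and $Z''$ is a boundary curve of $Z'$.
\end{enumerate}
\end{lemma}

Proof: Shrink $Z$ and enlarge $Z''$ slightly, so that the boundaries are disjoint. They are essential, so no complementary piece has positive Euler characteristic. Each component of $Z'\setminus Z$ touches both $\partial Z$ and $\partial Z'$, by connectedness. If the ranks agree, these components are annuli. This proves (1). In (2), the two copies of the curve bound an annulus with one end inside $Z'$ and one end outside. The annulus contains a component of $\partial Z'$, which is essential and hence parallel to its core. $\Box$

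Let $A$ be one of the sets in Proposition \ref{sets}(2). Take its component containing $p$, and adjoin all complementary regions of that component except the one containing $p'$. The result is connected, has connected complement, and has boundary in $\partial A$. An inessential boundary component would separate, so it would be the whole boundary, and its disk would contain $p$ or $p'$. Thus the result is a cut, and this operation preserves inclusions.

For short $J$, write $R_J$ for the cut obtained from $\bigcap_{t\in J}A_t$ and $R^J$ for the cut obtained from $\bigcup_{t\in J}A_t$. Put $Z_t=R_{\{t\}}$. If $t\in J'\subset J$, then
$$R_J\subset R_{J'}\subset Z_t\subset R^{J'}\subset R^J .$$
To each curve $\gamma$ attach the interval
$$I_\gamma=\{t\in\rr:\max(e^tw(\gamma),e^{-t}h(\gamma))\le6e^{-L/2}\}.$$
Summing a geometric series, a boundary curve of $R_J$ or $R^J$ has height at most $2e^{-L/2+\max J}$ and width at most $2e^{-L/2-\min J}$. Therefore
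\begin{equation}\label{between}
\gamma\subset\partial R_J\ \text{ and }\ \gamma\subset\partial R_{J'}\quad\Longrightarrow\quad[\max J-1,\ \min J'+1]\subset I_\gamma,
\end{equation}
and likewise for $R^J$ and $R^{J'}$. Here and below, boundary curves are taken up to isotopy.

\begin{lemma}\label{cover}
The real interval spanned by a short interval is covered by $B+1$ of the intervals $I_\gamma$.
\end{lemma}

Proof: Let $J=[a,b]$ be short, and choose a boundary curve $\gamma$ of $R_J$. Let $a'$ be least with $\gamma\subset\partial R_{[a,a']}$, and let $b'$ be greatest with $\gamma\subset\partial R_{[b',b]}$. We say that $\gamma$ \emph{captures} the integers $t$ with $a'\le t\le b'$. By \eqref{between}, $I_\gamma$ contains their unit neighborhoods. The other integers of $J$ lie in $[a,a'-1]$ or in $[b'+1,b]$. If $J'$ is either of these and is nonempty, then $\gamma\not\subset\partial R_{J'}$.

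Repeat this step on the two subintervals, for $j$ generations in all. This uses at most $2^j-1$ curves. Separately, do the same with the cuts $R^J$ for $m-j$ generations, using at most $2^{m-j}-1$ curves. The total is at most $B+1$.

Suppose some $t$ is not captured. Following $t$ through both constructions gives a chain
$$R_{J_1}\subset\dots\subset R_{J_{j+1}}\subset R^{J'_{m-j+1}}\subset\dots\subset R^{J'_1}.$$
For $i\le j$, the curve chosen on $\partial R_{J_i}$ is absent from $\partial R_{J_{i+1}}$. The same holds for the $m-j$ steps from the other end. By Lemma \ref{nested}(1) the rank increases at least $m$ times, so $m\le2g-2+n$. By Lemma \ref{nested}(2), the $m$ chosen curves and any one boundary curve of $R_{J_{j+1}}$ are distinct. They are also disjoint, so $m+1\le3g-3+n$. Together these inequalities contradict the definition of $m$. $\Box$

\begin{proposition}\label{density}
Let $s$ be an even integer with $0<s<L$ and $s\ge2\log(12/\epsilon)-L$. Put $\mathcal G=\{t\in[0,M]:\sys(g_tq)\ge\epsilon\}$.
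\begin{enumerate}
\item $|\mathcal G|\le\dfrac{Bs}{L-s}M+O(L)$.
\item If $(g,n)=(0,5)$, then $|\mathcal G|\le\dfrac sLM+O(L)$.
\item If $(g,n)=(0,6)$, $L\ge2s+10$ and $M\ge10L$, then $\mathcal G\ne[0,M]$.
\end{enumerate}
\end{proposition}

Proof: If $t\in\mathcal G$, then $\max(e^tw(\gamma),e^{-t}h(\gamma))\ge\epsilon/2$ by \eqref{wh}. So $\mathcal G\cap I_\gamma$ lies in two \emph{end zones} of $I_\gamma$, each of length $s/2$.

(1) Cover a short interval $[a,a+L]$ by $B+1$ intervals $I_\gamma$. The interior of $[a+s/2,a+L-s/2]$ misses the left end zone of an interval containing $a$, and the right end zone of one containing $a+L$. It therefore meets $\mathcal G$ in measure at most $Bs$. Intervals of this kind tile all but $O(L)$ of $[0,M]$.

For the other two parts, note that a cut in the sphere is a disk containing between $2$ and $n-2$ marked points. Call this number its \emph{size}, and let the size of a time $t$ be that of $Z_t$. Nested cuts of equal size have the same boundary curve.

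(2) In a short interval $J$, each $Z_t$ has size $2$ and is isotopic to $R_J$, or has size $3$ and is isotopic to $R^J$. So at most two curves $\partial Z_t$ occur in $J$. For each curve that occurs in $[0,M]$, take the smallest interval of integers containing its occurrences. From these choose a minimal cover $J_1,\dots,J_r$ of the integers of $[0,M]$, listed from left to right.

By minimality there is an integer strictly between $J_i$ and $J_{i+2}$. Thus three curves occur in $[\max J_i,\min J_{i+2}]$, and this interval is not short. Its interior integers number at least $L$, and they belong only to $J_{i+1}$. Hence $r\le(M+1)/L+2$. By \eqref{between}, $[0,M]$ is covered by $r$ intervals $I_\gamma$, so $|\mathcal G|\le rs$.

(3) Suppose $\mathcal G=[0,M]$. Then each $I_\gamma\cap[0,M]$ has length at most $s$. Call a short interval $J$ \emph{low} if $R_J$ has size $2$, and \emph{high} if $R^J$ has size $4$. Its \emph{curve} is the boundary of that cut. Lemma \ref{nested} and \eqref{between} give three facts.
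\begin{itemize}
\item Two low intervals inside one short interval have the same curve. Two low intervals with the same curve are at distance at most $s$. The same holds for high intervals.
\item Two times with the same curve $\partial Z_t$ are at distance at most $s$.
\item A short interval containing two times of size $3$ with different curves is both low and high.
\end{itemize}
In particular, a short interval that is neither low nor high has length at most $s$. So does a run of consecutive times of size $4$.

No interval $[t,t+1]$ is both low and high. Otherwise $[t+s+2,t+L]$, or its mirror image on the left, would be neither, and its length exceeds $s$. Hence sizes change by at most $1$ at each step, and consecutive times of size $3$ have the same curve.

Define a \emph{mark} to be either a time of size $2$, or an interval whose interior times have size $4$ and whose ends have size $3$ and different curves. Marks are low and have length at most $s+2$. In an interval containing no mark, all times of size $3$ have the same curve. It follows that every interval of length $3s+3$ contains a mark, and that successive marks are at distance at most $s+2$.

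If one of two successive marks is a single time, they lie in an interval of length $2s+4$. If neither is, their runs of size $4$ come within $s+4$ of each other, so they have the same curve. The two marks then lie in an interval of length $s+2$. In both cases they lie in one short interval. So all marks have the same curve. But there are marks at distance more than $s$, a contradiction. $\Box$

\section{Exponential Contraction}

For $(g,n)=(1,2)$ or $(2,0)$, the hyperelliptic involution preserves every quadratic differential and every measured foliation. Taking quotients identifies these cases with $(0,5)$ and $(0,6)$. The identification commutes with the flow, is piecewise linear on $\MF$, and changes systoles by a bounded factor. We may therefore exclude $(1,2)$ and $(2,0)$ in the proofs of Theorem \ref{main} and Theorem \ref{ue}(1).

\begin{proposition}\label{hodge}
There is $c=c(g,n,\theta)>0$ such that for unit area $q$ and $0<\epsilon<1/2$, the condition $|\{t\in[0,T]:\sys(g_tq)\ge\epsilon\}|\ge\theta T$ implies
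$$\rho(q,T)\le2\exp\left(-c\,\epsilon^{p^+}|\log\epsilon|^{-8}\,T\right).$$
\end{proposition}

Proof: Constants may now depend on $\theta$. Decreasing $\epsilon$ preserves the hypothesis, so we may assume $\epsilon$ is small. Put
$$s_0=\frac{2|\log\epsilon|}{\kappa^++1},\qquad L=\lceil\kappa^+s_0\rceil+8,\qquad M=\lceil C_1s_0^2\rceil,$$
with $C_1$ large. Let $s$ be the least even integer that is at least $2\log(12/\epsilon)-L$. Then $0<s\le s_0-1$. The number $\delta$ of Proposition \ref{sets} satisfies $\delta\asymp\epsilon^{p^+}|\log\epsilon|^{-5}$.

Fix $\eta\in H^0_q$. Divide $[0,T]$ into blocks of length $M+1$ and a remainder. Call a block \emph{slow} if $E_\eta$ loses at most a fraction $\delta$ of its value across it. Proposition \ref{density} applies to each slow block, after a shift of time.

If $\kappa^+=B/\theta+1$, then $Bs/(L-s)\le\theta(1-1/s_0)$. If $m=2$, then $s/L\le\theta(1-1/s_0)$. In both cases, for large $C_1$, the systole is at least $\epsilon$ on at most a fraction $\theta(1-1/(2s_0))$ of a slow block. So the number $N$ of blocks that are not slow satisfies
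$$(N+1)(M+1)\ge\theta T/(2s_0).$$
In the remaining case $(g,n)=(0,6)$, $\theta=1$ and $L\ge2s+10$. No block is then slow, and the same inequality holds.

Since $E_\eta$ is nonincreasing, $E_\eta(T)\le(1-\delta)^NE_\eta(0)$, where $N+1\gtrsim T|\log\epsilon|^{-3}$. $\Box$

Proof of Theorem \ref{main}: Apply Proposition \ref{hodge}, with $\epsilon/10$ in place of $\epsilon$, to the surface $q^*$ of Proposition \ref{transfer}. $\Box$

\section{Slowly Contracting Closed Geodesics}

\subsection{Surfaces Tiled by Parallelograms}

Let $\Gamma$ be a finite tree with adjacency matrix $\Omega$. A \emph{realization} of $\Gamma$ assigns a multicurve to each vertex, and a single curve to each vertex that is not a leaf. A component of $v$ must meet $u\ne v$ exactly when $u$ and $v$ are adjacent. The complementary regions must be disks with at most one marked point, and every bigon must contain a marked point.

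We use two trees. The path with five vertices is realized on surfaces of type $(2,0)$ and $(0,6)$ by the standard chains of five curves. The \emph{comb} has a path $\vc_1,\dots,\vc_{2j}$, with one leaf $\vb_i$ attached to each $\vc_i$.

\begin{lemma}
The comb has a realization on the surface of type $g,n$.
\end{lemma}

Proof: Arrange $m-1$ pairs of pants $P_1,\dots,P_{m-1}$ in a row, with $P_{i-1}$ glued to $P_i$ along a multicurve $\vb_i$. At $\min(g,2)$ of the two ends, glue two boundary components of the last pair of pants to each other. At any other end, attach a disk with two marked points. Call the two end curves $\vb_1$ and $\vb_m$. If $g>2$, let $g-2$ nonconsecutive $\vb_i$ have two components. Each unused boundary component becomes a marked point. By the definition of $m$, this can be done so that the surface has type $g,n$.

Form $\vc_i$ from one arc in each piece adjacent to $\vb_i$. The arc joins the two boundary components on $\vb_i$ if the piece has two. Otherwise it is the essential arc from $\vb_i$ to itself. A piece $P_i$ without a marked point is cut into two hexagons. A piece $P_i$ with a marked point is cut into a hexagon, two quadrilaterals and a marked bigon. An end disk is cut into two marked bigons. This settles the case $m=2j$.

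If $m=2j+1$, erase $\vb_m$ and use $\vb_{m-1}\cup\vc_m$ as the last leaf. The erasure joins two distinct hexagons, or joins two marked bigons to two distinct unmarked regions. The conditions on the regions are preserved. $\Box$

Fix a realization, and give the vertices alternating signs. Since $\Gamma$ is a tree, there are positive rationals $\sigma_v$ such that, for each non-leaf $v$, the number $\sigma_u\,i(u,v)$ is the same for all neighbors $u$. Given $x,y\in\rr_{>0}^\Gamma$, place a parallelogram at each intersection point, with its sides transverse to $v$ equal to $\sigma_v(\pm x_v,y_v)$. Gluing the parallelograms along the curves gives a half-translation surface $q(x,y)$ of type $g,n$. A region with $2r$ sides becomes a vertex of angle $r\pi$. We regard all these vertices as singularities. The area is comparable to the \emph{mass} $x^{\mathsf T}\Omega y$.

Each component of $v$ is the core of a cylinder, whose period is a fixed rational multiple of $(\mp w,h)$, where $w=(\Omega x)_v$ and $h=(\Omega y)_v$. We can cut these cylinders anew along Dehn twists of the old sides. So there is an integer $N_0\ge2$ such that, for $N\in N_0\mathbb N$ with $Nw<x_v$, the \emph{twist}
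$$x_v\mapsto x_v-Nw,\qquad y_v\mapsto y_v+Nh$$
gives another tiling of the same surface. Twists preserve the mass, and twists at nonadjacent vertices commute.

\begin{lemma}\label{sides}
Consider a finite sequence of twists. Let $\xi$ be a saddle connection that is steeper than all sides of the first tiling and less steep than all sides of the last. Then some side of some tiling in the sequence has width and height at most constant multiples of those of $\xi$.
\end{lemma}

Proof: We omit the constants $\sigma_v$. Assume that $\xi$ has positive slope and is not itself a side. Pick a point of $\xi$ lying on no side of any tiling. In each tiling, record the positive slope of the parallelogram containing this point. At some twist, say at $v$, the recorded slope passes the slope of $\xi$. Then $\xi$ contains a segment crossing a cylinder of $v$.

Suppose $v$ has positive sign. The segment has period $(x_v-rw,y_v+rh)$ with $0\le r\le N$. If $r\le1$, both coordinates are at least half those of the old side. If $r\ge N-1$, they are at least half those of the new side. Otherwise they are at least $(w,h)$, and so at least $(x_u,y_u)$ for any neighbor $u$.

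Suppose $v$ has negative sign. The slope of $\xi$ then lies between the slopes $y_u/x_u$ of two neighbors. The segment has period $(-x_v+rw,y_v+rh)$ and positive slope, so $r>N$ or $r<0$. If $r>N$, its height is at least $h\ge y_u$, and the neighbor of larger slope works. If $r<0$, its width is at least $w\ge x_u$, and the neighbor of smaller slope works. $\Box$

A vertical saddle connection is at least as tall as some side of every tiling. So there is none if the heights of the sides tend to infinity along a sequence of twists. The same applies to horizontal saddle connections and widths.

\subsection{Schedules}

An \emph{event} $e$ consists of a vertex of $\Gamma$, a \emph{window} $[a(e),b(e)]$, a \emph{duration} $d(e)\in[0,b(e)-a(e)]$, and a color, red or blue. It will stand for about $\Lambda^{d(e)}$ twists in a cylinder whose core has height $\Lambda^{a(e)}$ and width $\Lambda^{-b(e)}$. We order events by the midpoints of their windows. We write $e\to e'$ if $e$ precedes $e'$ and their vertices are adjacent.

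\begin{definition}
A \emph{schedule} with period $P>0$ and delay $D>0$ is a set of events, using every vertex, in which events at equal or adjacent vertices have distinct midpoints. It must be invariant, with finitely many orbits, under a symmetry that translates windows by $P$, exchanges the colors, and acts on $\Gamma$ by an involution. We also require the following.
\begin{enumerate}
\item[(S1)] If $e\to e'$, then $a(e)+d(e)\le a(e')$ and $b(e)\le b(e')-d(e')$. Along the events at one vertex, $a+d$ and $b-d$ are nondecreasing.
\item[(S2)] Each $e'$ has exactly one \emph{parent} $e\to e'$ with equality in the first inequality. Each $e$ has exactly one \emph{heir} $e'$, $e\to e'$, with equality in the second. Parents and heirs keep the color. There is a nonempty invariant set of \emph{leading} events, which have $d=b-a>0$. The iterated parents (heirs) of any event include all sufficiently early (late) leading events of its color.
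\item[(S3)] If $e$ precedes $e'$, their colors differ, and their vertices are equal or adjacent, then $b(e')-d(e')-a(e)-d(e)\ge D$.
\end{enumerate}
The \emph{side windows} are the intervals $[a(e)+d(e),\,b(e')-d(e')]$ for consecutive events $e,e'$ at one vertex. A number $t$ is \emph{thick} if $\min(t-a,b-t)\le(D+1)/2$ for every side window $[a,b]$.
\end{definition}

From now on, constants may depend on the schedule and its realization.

\begin{lemma}\label{perron}
Let $\Lambda_0$ be large, and at each event $e$ twist by $N_e=N_0\lceil\Lambda_0^{d(e)}\rceil$. There are $\Lambda\asymp\Lambda_0$ and a unit area surface $q$ on which this whole sequence of twists can be performed, and the numbers $h,w$ at the event $e$ satisfy
$$h_e\asymp\Lambda^{a(e)},\qquad w_e\asymp\Lambda^{-b(e)}.$$
The orbit of $q$ closes up after time $2P\log\Lambda$. For thick $t$ we have $\sys(g_{t\log\Lambda}q)\gtrsim\Lambda^{-(D+1)/2}$.
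\end{lemma}

Proof: One period of twists, followed by the involution, acts on $y$ by a primitive nonnegative integer matrix. Let $y$ be its Perron vector, with eigenvalue $\Lambda^P$. Choose $x$ in the same way, running the twists backward. The two eigenvalues agree because the mass is preserved. Two periods take $(x,y)$ to $(\Lambda^{-2P}x,\Lambda^{2P}y)$, so the orbit is closed. At any stage $y_v$ is the sum of $N_eh_e$ over past events at $v$, and $x_v$ is the sum of $N_ew_e$ over future ones. Hence
\begin{equation}\label{rec}
h_{e'}=\sum_{e\to e'}N_eh_e,\qquad w_e=\sum_{e\to e'}N_{e'}w_{e'} .
\end{equation}
The numbers $\tilde h_e=\Lambda^{-a(e)}h_e$ are invariant under the symmetry. In \eqref{rec}, the coefficient of $\tilde h_e$ in $\tilde h_{e'}$ is $N_e\Lambda^{a(e)-a(e')}$. For the parent it is $N_e\Lambda^{-d(e)}$.

Follow parents for two periods, through the leading events of one color. The product of the coefficients is at most $1$, so $\Lambda\ge\Lambda_0$. Consequently the coefficient of a parent is $O(1)$, and by (S1) the other coefficients have sum $o(1)$ as $\Lambda_0\to\infty$.

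Now start at an event where $\tilde h$ is largest, and follow parents for a bounded number of steps, passing through two periods of leading events. The terms we discard total $o(\max\tilde h)$. So every coefficient along the way is $\asymp1$, and every value of $\tilde h$ along the way is comparable to the maximum. This gives $\Lambda\asymp\Lambda_0$. Every event has a leading ancestor a bounded number of steps away, so all the $\tilde h_e$ are comparable. The argument for $w$ is the same.

Normalize $x$ and $y$ so that the stated estimates hold. For $e\to e'$ we have $a(e)+d(e)\le b(e)\le b(e')-d(e')$, so the mass is $O(1)$. It is at least $N_ew_eh_e\asymp1$ for leading $e$. Thus rescaling to unit area changes only the constants.

A side with side window $[a,b]$ has height $\gtrsim\Lambda^a$ and width $\gtrsim\Lambda^{-b}$. Its length at time $t\log\Lambda$ is therefore $\gtrsim\Lambda^{-\min(t-a,b-t)}$. For thick $t$, Lemma \ref{sides} now bounds the length of every saddle connection from below, and hence the systole. $\Box$

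At each stage, give every vertex the color of its most recent event. Let $y'$ be a real vector evolving by the same linear rule as $y$. Its \emph{red mass} is $\sum_{v\text{ red}}y'_v(\Omega x)_v$, and its blue mass is defined likewise.

\begin{lemma}\label{flux}
If $|y'|\le y$ at some stage, then the red and blue masses of $y'$ change by $O(\Lambda^{-D})$ at each later event. The red and blue masses of $y$ are $\asymp1$.
\end{lemma}

Proof: The inequality $|y'|\le y$ persists. An event $e$ at $v$ may first recolor $v$, which moves $y'_vw_e$ from one color to the other. It then moves $N_ew_ey'_u$ from the term of each neighbor $u$ to the term of $v$. By (S3), every amount that changes color is $O(\Lambda^{-D})$. Just after a leading event $e$, the mass of $y$ of that color is at least $N_ew_eh_e\asymp1$. The last claim follows. $\Box$

\begin{proposition}\label{slow}
Suppose a schedule with delay $D$ is realized in type $g,n$. If $0$ is thick and the thick numbers have density at least $\theta$, then $\alpha(\epsilon,\theta)\lesssim\epsilon^{2D/(D+1)}$ for all small $\epsilon$.
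\end{proposition}

Proof: Choose $\Lambda_0\asymp\epsilon^{-2/(D+1)}$ so that the orbit in Lemma \ref{perron} lies in $K_\epsilon$ at thick times. Let $Q$ be $\Lambda^{-2P}$ times the matrix by which two periods act on $y$. It preserves the hyperplane $Y=\{y':x^{\mathsf T}\Omega y'=0\}$, on which its eigenvalues have modulus less than $1$.

Rescale the red and blue coordinates of $y$ by two constants to get $y'\in Y$ with red mass $1$, blue mass $-1$, and $|y'|\lesssim y$. By Lemma \ref{flux}, the red mass of $Q^ry'$ is $1+O(r\Lambda^{-D})$. Let $r_1=\lfloor c_1\Lambda^D\rfloor$, and let $\chi$ be the characteristic polynomial of $Q^{r_1}$ on $Y$. Its coefficients are bounded. Taking the red mass of $\chi(Q^{r_1})y'=0$ gives $\chi(1)=O(c_1)$. For small $c_1$, some root of $\chi$ must then have modulus greater than $1/2$. So $Q$ has an eigenvalue $\mu$ on $Y$ with $|\mu|\ge1-O(\Lambda^{-D})$.

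Let $z\ne0$ be a small real vector in the span of a $\mu$-eigenvector and its conjugate. Area is linear in $y$ and invariant under $Q$, and $Q^rz\to0$. So $q(x,y+z)$ has unit area, and lies on the strongly stable leaf of $q$. After time $2rP\log\Lambda$ it becomes $q(x,y+Q^rz)$.

The matrix $\Omega$ is injective on our span, since $Q=\Lambda^{-2P}$ on its kernel. The entries of $\Omega y$ are fixed multiples of heights of curves. By Lemma \ref{PL}(1), the distance from $q(x,y+Q^rz)$ to $q$ is therefore at least $c|\mu|^r$, with $c>0$ independent of $r$. Hence $\alpha(\epsilon,\theta)\lesssim\Lambda^{-D}$. $\Box$

\subsection{Two Schedules}

\begin{lemma}\label{five}
The path $v_1,\dots,v_5$ has a schedule with $D=2$ for which every number is thick.
\end{lemma}

Proof: Take the following red events and their translates by $4\zz$. At $v_1$ take leading events with windows $[0,1]$ and $[1,4]$. At $v_2$ take $[0,0]$ and $[1,1]$, and at $v_3$ take $[0,1]$, all with duration $0$. The blue events are obtained by reflecting the path and translating by $P=2$.

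The parent and the heir of a red event at $v_1$ or $v_3$ are the events at $v_2$ located at the ends of its window. Those of an event at $v_2$ are the neighboring leading events. The events at $v_4$ nearest to the event $[0,1]$ at $v_3$ are $[-1,-1]$ and $[2,2]$, and the next event at $v_3$ is $[2,3]$. Conditions (S1)--(S3) follow, with $D=2$. All side windows have length at most $3$. $\Box$

\begin{lemma}\label{comb}
Let $k=2^j-1$, $P=(2k-1)/\theta$ and $0<\tau<1/2$. The comb has a schedule with period $P$ and delay $D=P-k+1-\tau$, for which every number within $k-1/2$ of $P\zz$ is thick.
\end{lemma}

Proof: We describe the red events, which are at $\vb_i$ and $\vc_i$ for $i\le j$. The blue events are obtained by reflecting the comb and translating by $P$. Put $W=D+1>k$ and $z_r=rP+(-1)^r/2$.

STEP 1: The events. Define pairs $(a_l,b_l)$ for $l\in\zz$ as follows.
\begin{itemize}
\item If $l=2^jr+l'$ with $|l'|<2^{j-1}$, then $[a_l,b_l]$ has center $z_r+2l'$ and length $W$.
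\item If $l=2^jr+2^{j-1}$, then $a_l=z_r+W/2$ and $b_l=z_{r+1}-W/2$. Call this index \emph{special} if $r$ is even. Here $b_l-a_l$ is $k-3+\tau$ if $l$ is special, and $k-1+\tau$ if not.
\end{itemize}
Fix $i\le j$ and put $\Delta=2^{j-i}$. For each $l\in\Delta\zz$, the vertex $\vc_i$ has an event called $(l,l+\Delta)$, with window $[a_{l+\Delta},b_l]$ and duration $0$. When $i=j$, we omit the two events involving each special index.

The numbers $a_l$ that are used increase strictly with $l$, and so do the $b_l$. This needs checking only beside an index $l=2^jr+2^{j-1}$. On its left, $a_{l-1}<a_l$ because $k-1<W$. The last value of $b$ used before $b_l$ is $z_r+W/2+k-1$ if $l$ is not special, and $z_r+W/2+k-3$ if $l$ is special and $j\ge2$. In both cases it equals $b_l-\tau$. The right side is symmetric. For $j=1$, special indices are not used at all.

Between consecutive events $e,e'$ at $\vc_i$, place an event at $\vb_i$ with window $[a(e),b(e')]$. Give it duration $a(e')-a(e)$ if $i=1$, or if $e=(l-\Delta,l)$ and $e'=(l,l+\Delta)$ with $l\in2\Delta\zz$. In these cases the windows of $e$ and $e'$ have equal length, so the duration also equals $b(e')-b(e)$. In all other cases give it duration $0$. The windows at $\vc_1$ are points, so we may declare the events at $\vb_1$ to be leading.

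STEP 2: Conditions within one color. The monotonicity just checked gives (S1). The parent of an event at $\vb_i$ is the preceding event at $\vc_i$. The parent of $(l-\Delta,l)$ at $\vc_i$ is $(l-2\Delta,l)$ at $\vc_{i-1}$ if $i>1$ and $l\in2\Delta\zz$. Otherwise it is the preceding event at $\vb_i$, which then has positive duration. Strict monotonicity excludes any other red parent. Following parents lowers $i$ within three steps, until $i=1$, and then runs through the leading events. The schedule is symmetric under reflection about $P/2$, so the same holds for heirs.

STEP 3: The middle edge. List together the events at $\vc_j$ and $\vc_{j+1}$ in one period. First come $2k-2$ windows of length $D-1$, with centers
$$-(k-\tfrac32),\ -(k-\tfrac52),\ \dots,\ k-\tfrac32 .$$
Their colors alternate, and the last is red. Then come the two blue windows
$$[D/2,\ D/2+k-1],\qquad[D/2+\tau,\ D/2+k-1+\tau].$$
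The list then repeats, translated by $P$ and with the colors exchanged. Both endpoints increase strictly along the list, since $D>k-1$. Consecutive events $e,e'$ of different colors have $b(e')-a(e)=D$. This completes the proof of (S1) and (S2), and proves (S3).

STEP 4: Side windows. Every side window is a point or the window of an event at a leaf. The latter have length at most $W$, except for those that span omitted events. These are the translates by $P\zz$ of
$$\left[\,k-\tfrac12-\tfrac W2,\ \ P-(k-\tfrac12)+\tfrac W2\,\right].$$
The claim about thick numbers follows. $\Box$

Proof of Theorem \ref{sharp}: In Lemma \ref{comb}, the thick numbers have density at least $(2k-1)/P=\theta$. Apply Proposition \ref{slow} and let $\tau\to0$, so that $D\to(2^{j+1}-3)/\theta-2^j+2$. For $(g,n)=(2,0)$ or $(0,6)$ and $\theta=1$, use Lemma \ref{five} instead. $\Box$

\section{Two Results on Unique Ergodicity}\label{secue}

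Proof of Theorem \ref{ue}(1): No curve has width zero, since its length would decay exponentially. So the vertical foliation is minimal. Let $\nu$ be a transverse invariant measure. Replacing $|dx|$ by $|dx|+\nu$ gives a surface $q$ with the same two foliations. Widths do not decrease, so after normalizing the area we still have $\sys(g_tq)\gtrsim t^{-\beta}$. On $q$, the measure $\nu$ has a bounded density that is constant along vertical leaves. Subtract its mean to obtain a function $f$. We must show that $f=0$.

Apply Proposition \ref{hodge} on $[T,2T]$, with $\theta=1$ and $\epsilon\asymp T^{-\beta}$. We may assume $\beta>0$. Since $\beta p^+<1$, we get $E_\eta(t)\to0$ for every $\eta\in H_q^0$. The form $f\,dx$ is closed and odd. Its pairing with $\eta$ is a fixed multiple of $\int fu_t$ for every $t$, so it vanishes. Its pairing with $[dy]$ vanishes because $f$ has mean zero.

Thus $f\,dx=d\psi$ for an odd Lipschitz function $\psi$ on the double cover. The function $\psi^2$ descends to the surface and is constant along vertical leaves. By minimality it is constant, so $f=0$. $\Box$

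Proof of Theorem \ref{ue}(2): Use Lemma \ref{five} in types $(2,0)$ and $(0,6)$, and Lemma \ref{comb} with $\theta=1$ otherwise. In either case every number is thick, and we can choose $D$ and $\zeta$ with
$$\zeta D>1,\qquad\zeta(D+1)/2<\beta .$$
We run the schedule with $\Lambda=t^\zeta$ near the number $t$. Put $\Theta(t)=\zeta\int_1^t\log s\,ds$, so that $\exp(\Theta(t+u)-\Theta(t))\asymp t^{\zeta u}$ for bounded $u$. Write
$$\tilde h_e=h_e\exp(-\Theta(a(e))),\qquad\tilde w_e=w_e\exp(\Theta(b(e))).$$
We use only the events after a large number $t_0$. Constants do not depend on $t_0$, and $o(1)$ refers to $t_0\to\infty$.

STEP 1: Heights. Start with $y_v=\exp\Theta(a(e)+d(e))$, where $e$ is the last unused event at $v$. At an event $e$ with midpoint $t$, put $N_e=N_0\lceil t^{\zeta d(e)}\rceil$ if $e$ is not leading. If $e$ is leading, put $N_e=N_0\lceil\exp(\Theta(b(e)))/h_e\rceil$.

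We claim by induction that $\tilde h_e\asymp1$, and hence $N_e\asymp t^{\zeta d(e)}$. As in Lemma \ref{perron}, a parent has coefficient $\asymp1$ and the other terms contribute $o(1)$. A bounded number of parents brings us to the initial data or to a leading event. For a leading event, $N_eh_e\asymp\exp\Theta(b(e))$ by the choice of $N_e$. So the constants do not accumulate.

STEP 2: Widths. At a late stage $t_1$, put $x_v=\exp(-\Theta(b(e)-d(e)))$, where $e$ is the next event at $v$, and run the twists backward. Near $t_1$ we have $\tilde w_e\asymp1$, so the total mass and the mass of each color are $\asymp1$ there. For every leading event, $N_ew_eh_e$ is at most the total mass, so $\tilde w_e\lesssim1$. Backward induction along heirs gives $\tilde w_e\lesssim1$ for all events.

The estimate on changes of mass in Lemma \ref{flux} used only these upper bounds. It shows that the mass of each color changes in total by $O(\sum_{t\ge t_0}t^{-\zeta D})=o(1)$. So both masses are $\asymp1$ at every stage.

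By (S1) and (S3), the red mass at a given stage is at most $o(1)$ plus a bounded multiple of $\tilde w_e$, for some red event $e$ a bounded distance ahead. Following heirs, we find a red leading event a bounded distance ahead with $\tilde w\gtrsim1$. By (S2), the heirs of every red event reach such an event, or reach $t_1$, in a bounded number of steps. The same holds for blue. Hence $\tilde w_e\asymp1$ throughout. Let $t_1\to\infty$ along a subsequence to obtain a surface $q=q(x,y)$ on which all the twists can be performed.

STEP 3: The systole. The heights of the sides tend to infinity. So there is no vertical saddle connection, and the vertical foliation $F$ is minimal. A saddle connection that is no steeper than some initial side has width bounded below, so it is long at all large times. Lemma \ref{sides} applies to all the others. It gives
$$\sys(g_{\Theta(t)}q)\gtrsim t^{-\zeta(D+1)/2}$$
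for large $t$. Since $\Theta(t)\ge t$ eventually, this is the required bound.

STEP 4: Failure of unique ergodicity. Let $y'$ initially equal $y$ at the red vertices and $0$ at the blue ones. The surface $q(x,y+y')$ also has vertical foliation $F$. As in Step 2, the ratio of the red masses of $y'$ and $y$ stays near $1$, and the ratio of their blue masses stays near $0$.

Suppose $F$ were uniquely ergodic. The core curves of the events have widths tending to $0$. After division by their heights on $q$, they would therefore converge in $\MF$ to a fixed multiple of $F$. So the ratio of their heights on $q(x,y+y')$ and on $q$ would converge. Each $y_v$ tends to infinity as a sum of the terms $N_eh_e$, so all the ratios $y'_v/y_v$ would have one common limit. The two ratios of masses would then have that limit too, a contradiction.

Finally, in type $(2,0)$ adjacent curves of the chain meet once. They can be oriented so that all intersections have the same sign, and then $q$ is a translation surface. $\Box$

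\end{document}
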